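\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\tr}[1]{\langle #1\rangle}

\title{Near misses for sums of square roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
How close can a sum of $k$ square roots of positive integers up to $n$ come to an integer without being one?
For $k=3$ we show that the answer has order exactly $n^{-7/2}$, settling a question of Steinerberger.
For general $k$ we improve the upper bound from $O(n^{-k/2})$ to $O(n^{-k+5/2})$.

We also show that two unequal sums of $k \geq 2$ square roots can differ by $O(n^{-2k+1/2})$.
This improves a bound of Qian and Wang by a factor of $n$, and is best possible for $k=2$.
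\end{abstract}

\maketitle

\section{Introduction}

Comparing the lengths of two polygonal paths with integer vertices means comparing two sums of square roots.
O'Rourke~\cite{orourke} (see also \cite[Problem 33]{topp}) asked how much precision this can require: what is the least non-zero value $r(n,k)$ of
\[
\Big|\sqrt{a_1}+\cdots+\sqrt{a_k}-\sqrt{a_1'}-\cdots-\sqrt{a_k'}\Big|
\]
over integers $1\leq a_i,a_i'\leq n$?
A companion problem, in which no subtraction is allowed, asks for the least non-zero value $\delta(n,k)$ of
\[
\big\|\sqrt{a_1}+\cdots+\sqrt{a_k}\big\|,
\]
where $\|\cdot\|$ is the distance to the nearest integer.
Throughout, $n\geq2$ and implied constants may depend on $k$.

Taking the product over all conjugates shows that $\delta(n,k)=\Omega(n^{1/2-2^{k-1}})$ and $r(n,k)=\Omega(n^{1/2-2^{2k-2}})$; see \cite{bfms,dubickas,steinerberger}.
If the sums behaved like random numbers, then $\delta(n,k)$ would be about $n^{-k}$ and $r(n,k)$ about $n^{-2k+1/2}$.
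The best general upper bounds we know of are
\begin{equation}\label{known}
\delta(n,k)=O(n^{-k/2}) \qquad\text{and}\qquad r(n,k)=O(n^{-2k+3/2}).
\end{equation}

The second bound is due to Qian and Wang~\cite{qian-wang}, who used a finite difference of high order of the square root function.
(Dubickas~\cite{dubickas} treats higher roots and sums of unequal lengths.)
The signs in a finite difference alternate, so this says nothing about $\delta(n,k)$.
There Steinerberger~\cite{steinerberger} obtained $O(n^{-ck^{1/3}})$ from exponential sums, and Iyer~\cite{iyer} proved the first bound in \eqref{known} by cancelling terms in the Taylor expansions of square roots of near-squares.
Steinerberger suggested that $\delta(n,k)=O(n^{-k+1/2})$ might hold.
Korsky~\cite{korsky} stated this as a conjecture and verified it for $k\leq 4$.

Our first result reaches the conjectured exponent up to an additive constant.

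\begin{theorem}\label{thm:integer}
For every $k\geq 1$, $\delta(n,k)=O(n^{-k+5/2})$.
\end{theorem}

For O'Rourke's problem we attain the random prediction in full.

\begin{theorem}\label{thm:difference}
For every $k\geq 2$, $r(n,k)=O(n^{-2k+1/2})$.
\end{theorem}

Theorem~\ref{thm:integer} is a factor of $n^2$ short of Korsky's conjecture, and for large $k$ both theorems remain far from the known lower bounds.
In the first open case of each problem, however, we can close the gap.
Angluin and Eisenstat~\cite{angluin} showed that $\delta(n,2)=\Theta(n^{-3/2})$.
Steinerberger~\cite[Section 1.3]{steinerberger} raised the case $k=3$.
He recorded a lower bound of order $n^{-7/2}$ due to Dubickas and Heath-Brown, an upper bound of order $n^{-5/2}$ due to Marshall, and a numerical example suggestive of $n^{-3}$.
The lower bound turns out to be the truth, so the random prediction is wrong here.

\begin{theorem}\label{thm:exact}
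$\delta(n,3)=\Theta(n^{-7/2})$ and $r(n,2)=\Theta(n^{-7/2})$.
\end{theorem}

We prove Theorem~\ref{thm:exact} in Section~\ref{sec:small}.
All three theorems start from a few square roots whose sum is an odd function of a large parameter $y$, and cancel its expansion using terms $w\sqrt{y^2-t}$.
The examples of Marshall and Korsky also have this shape.
In Section~\ref{sec:quadrature} we interpret the cancellation as a quadrature problem with nodes $t$ and weights $w$.
For Theorem~\ref{thm:integer} the difficulty is to make every weight positive, which we do in Section~\ref{sec:integer} by building the initial sum from powers of the golden ratio.
For Theorem~\ref{thm:difference} the difficulty is to make every node rational, which we do in Section~\ref{sec:difference} using elliptic curves.
Section~\ref{sec:other} contains two further constructions, for five square roots and for higher roots.

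\section{Exact orders for small $k$}\label{sec:small}

We need two expansions.

\begin{lemma}\label{lem:identities}
As $y\to\infty$,
\begin{align}
\sqrt{(y+3)^2+2}+\sqrt{(y-3)^2+2}+2\sqrt{y^2-10}-4\sqrt{y^2-4}&\sim-\frac{729}{2y^7},\label{three-one}\\
3\sqrt{(y+1)^2-2}+3\sqrt{(y-1)^2-2}-4y-2\sqrt{y^2-6}&\sim\frac{3}{2y^7}.\label{two-two}
\end{align}
\end{lemma}

\begin{proof}
In each case write the left-hand side as $H-T$, where $H$ is the sum of the first two terms.
We use $\sqrt{X^2+c}=X+c/(2X)-c^2/(8X^3)+O(X^{-5})$.

For \eqref{three-one}, put $X=y^2-7$.
Then
\begin{align*}
H^2&=2X+36+2\sqrt{X^2+72}=4X+36+72/X-1296/X^3+O(X^{-5}),\\
T^2&=20X+36-16\sqrt{X^2-9}=4X+36+72/X+162/X^3+O(X^{-5}).
\end{align*}
So $H^2-T^2\sim-1458/y^6$, while $H+T\sim4y$.

For \eqref{two-two}, put $X=y^2-3$.
Then
\begin{align*}
H^2&=18X+36+18\sqrt{X^2-8}=36X+36-72/X-144/X^3+O(X^{-5}),\\
T^2&=20X+36+16\sqrt{X^2-9}=36X+36-72/X-162/X^3+O(X^{-5}).
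\end{align*}
So $H^2-T^2\sim18/y^6$, while $H+T\sim12y$.
\end{proof}

Only one term of \eqref{three-one} is negative, and a Pell equation turns that term into an integer.
Let $\phi=(1+\sqrt5)/2$.

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
The Lucas number $y=\phi^{2j}+\phi^{-2j}$ and the Fibonacci number $z=(\phi^{2j}-\phi^{-2j})/\sqrt5$ are integers with $y^2-4=5z^2$.
Multiplying \eqref{three-one} by $\sqrt5$ gives
\[
\sqrt{5(y+3)^2+10}+\sqrt{5(y-3)^2+10}+\sqrt{20y^2-200}-20z\sim-\frac{729\sqrt5}{2y^7}.
\]
Successive values of $y$ have bounded ratio, so for every large $n$ there is one with $y=\Theta(\sqrt n)$ and all three radicands at most $n$.
Hence $\delta(n,3)=O(n^{-7/2})$.
Similarly, \eqref{two-two} with $y=\lfloor\sqrt n/4\rfloor$ gives $r(n,2)=O(n^{-7/2})$.

The lower bounds are known~\cite{dubickas,steinerberger}, but the argument is short.
Both minima are absolute values of non-zero numbers $\zeta=\sqrt a+\sqrt b\pm\sqrt c-\sqrt d$ with $a,b,c,d$ positive integers of size $O(n)$.
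Now $\zeta^2$ is an algebraic integer in $\mathbb Q(\sqrt{ab},\sqrt{ac},\sqrt{ad})$, so it has at most $8$ conjugates, each of size $O(n)$.
Their product is a non-zero integer, whence $\zeta^2=\Omega(n^{-7})$.
\end{proof}

\section{Perturbing a square}\label{sec:quadrature}

Define positive rationals $b_j$ by $\sqrt{1-z}=1-\sum_{j\geq1}b_jz^j$.
Thus $b_1=1/2$, $b_{j+1}/b_j=(j-1/2)/(j+1)$ and
\begin{equation}\label{atom}
\sqrt{y^2-t}=y-\sum_{j\geq1}b_jt^jy^{1-2j}.
\end{equation}
Suppose that $H(y)$ has a convergent expansion in $y,y^{-1},y^{-3},\ldots$ for large $y$.
Then there is a unique linear functional $L$ on $\mathbb R[t]$ such that
\begin{equation}\label{functional}
H(y)=L(1)y-\sum_{j\geq1}b_jL(t^j)y^{1-2j}.
\end{equation}
The coefficient of $y^{1-2j}$ in $H(y)-\sum_iw_i\sqrt{y^2-t_i}$ vanishes exactly when $L(t^j)=\sum_iw_it_i^j$.
So we are looking for a quadrature formula for $L$, and each degree of exactness gains a factor of $y^2$, which has the order of $n$.

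We call $L$ \emph{rational} if every $L(t^j)$ is rational.
Given distinct real \emph{nodes} $t_1,\ldots,t_K$, write $\omega(t)=\prod_i(t-t_i)$ and define the \emph{weights} by
\begin{equation}\label{weights}
w_i=\frac{1}{\omega'(t_i)}L\left(\frac{\omega(t)}{t-t_i}\right).
\end{equation}
By Lagrange interpolation, these are the unique numbers with $L(f)=\sum_iw_if(t_i)$ for all $f$ of degree less than $K$.
They depend continuously on the nodes, and are rational if $L$ and the nodes are.
The following fact is classical.

\begin{lemma}\label{lem:exactness}
Suppose that $L(t^j\omega)=0$ for $0\leq j<e$.
Then $L(f)-\sum_iw_if(t_i)$ is $0$ if $\deg f<K+e$, and is $L(t^e\omega)$ if $f$ is monic of degree $K+e$.
\end{lemma}

\begin{proof}
Write $f=q\omega+f_0$ with $\deg f_0<K$.
The difference is $L(q\omega)$.
\end{proof}

Positive weights come from Gaussian quadrature.
Moving the Gaussian nodes to nearby rationals is an idea going back to Hausdorff's work on Waring's problem.
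For classical weight functions, formulas like the next one were obtained by Sawa and Uchida~\cite{sawa-uchida}.

\begin{lemma}\label{lem:positive}
Let $K\geq1$ and let $L$ be rational, with $L(f^2)>0$ and $L(tf^2)>0$ for every non-zero real polynomial $f$ of degree at most $K$.
Then there are positive rationals $t_1,\ldots,t_K$ and $w_1,\ldots,w_K$ such that $L(t^j)=\sum_iw_it_i^j$ for $0\leq j\leq K$.
\end{lemma}

\begin{proof}
Let $\omega$ be the monic polynomial of degree $K$ orthogonal to all polynomials of lower degree for the inner product $L(fg)$.
It has $K$ distinct real roots.
Otherwise $f\omega$ would be non-negative on $\mathbb R$ for some non-zero $f$ of degree less than $K$, hence a sum of squares, contradicting $L(f\omega)=0$.

Take these roots as nodes.
By Lemma~\ref{lem:exactness} the formula is exact up to degree $2K-1$.
Applying it to $f^2$ and $tf^2$ with $f=\omega/(t-t_i)$ shows that $w_i>0$ and $t_i>0$.
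With $\chi=\prod_{i<K}(t-t_i)$ we have $L(\chi)=w_K\chi(t_K)\neq0$, and the condition $L(\omega)=0$ reads $t_K=L(t\chi)/L(\chi)$.

Now replace $t_1,\ldots,t_{K-1}$ by nearby rationals and define $t_K$ by this last formula.
The new nodes and weights are rational, and by continuity the nodes are still distinct and the nodes and weights still positive.
We still have $L(\omega)=0$, so Lemma~\ref{lem:exactness} applies with $e=1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:integer}}\label{sec:integer}

We want a function whose expansion can be cancelled, apart from a multiple of $y$, by adding positive multiples of \eqref{atom}.
The next lemma says that
\begin{equation}\label{ideal}
\sqrt{1+1/y}-\sqrt{1-1/y}=2\sum_{j\geq1}b_{2j-1}y^{1-2j}
\end{equation}
is such a function.
Its proof is the standard argument for complete monotonicity of quotients of gamma functions; compare~\cite{alzer}.

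\begin{lemma}\label{lem:moments}
There is a probability measure $\nu$ on $(0,1]$, with infinite support, such that $b_{2j-1}/b_j=\int t^{j-1}\,d\nu(t)$ for all $j\geq1$.
\end{lemma}

\begin{proof}
Let $\mu_j=b_{2j-1}/b_j$.
Then $\mu_1=1$ and
\[
\frac{\mu_{j+1}}{\mu_j}=\frac{(j-3/4)(j-1/4)(j+1)}{(j-1/2)\,j\,(j+1/2)}.
\]
Since $\log(a/b)=\int_0^\infty(e^{-bs}-e^{-as})\,ds/s$ for $a,b>0$, we have
\[
\log\frac{\mu_{j+1}}{\mu_j}=-\int_0^\infty e^{-js}\psi(s)\,\frac{ds}s,
\]
where, writing $q=e^{s/4}$,
\[
\psi(s)=q^3+q+q^{-4}-q^2-1-q^{-2}=(q-1)(q^2+1-q^{-3}-q^{-4}).
\]
This is positive for $s>0$, is $O(s^2)$ as $s\to0$ and is $O(e^{3s/4})$ as $s\to\infty$.
Hence
\[
d\sigma(s)=\frac{e^{-s}\psi(s)}{s(1-e^{-s})}\,ds
\]
is a positive measure on $(0,\infty)$ with finite total mass $|\sigma|$.
Summing a geometric progression gives
\[
\log\mu_j=\int\big(e^{-(j-1)s}-1\big)\,d\sigma(s).
\]
So $\mu_j$ is the integral of $e^{-(j-1)s}$ against the probability measure $e^{-|\sigma|}\sum_{m\geq0}\sigma^{*m}/m!$ on $[0,\infty)$, where $\sigma^{*m}$ is the $m$-fold convolution.
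Let $\nu$ be the image of this measure under $s\mapsto e^{-s}$.
The term $m=1$ shows that its support is infinite.
\end{proof}

The function \eqref{ideal} cannot be used directly, as it involves a subtraction and its radicands are not integers.
However, up to rescaling and a multiple of $y$, it is a limit of sums of four square roots of integers.
To construct them we put $y=u+1/u$ with $u>1$.

\begin{lemma}\label{lem:seed}
For each $\rho\in\{\phi^2,\phi^4,\ldots\}$ there is a function $G_\rho(y)$, defined for large $y$, with the following properties.
\begin{itemize}
\item[(a)] If $u$ is a large even power of $\phi$, then $y$ is an integer and $G_\rho(y)$ is a sum of four square roots of positive integers, each $O_\rho(y^2)$.
\item[(b)] There is a convergent expansion $G_\rho(y)=2\sum_{j\geq0}h_j(\rho)y^{1-2j}$ with every $h_j(\rho)$ rational.
\item[(c)] For each fixed $j\geq1$, $h_j(\rho)/\rho^{4j-1}\to b_{2j-1}$ as $\rho\to\infty$.
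\end{itemize}
\end{lemma}

\begin{proof}
For $\rho>0$ and real $u$ with $|u|$ large, let
\[
g(u,\rho)=\Big(\frac u{\rho^2}-\rho\Big)\sqrt{\Big(1-\frac1u\Big)\Big(1-\frac{\rho^2}u\Big)},
\]
and define
\[
G_\rho(y)=g(u,\rho)-g(-u,\rho)+g(u,1/\rho)-g(-u,1/\rho).
\]

(a) Write $\tr v=v+1/v$.
This is an integer whenever $v=\pm\phi^{2m}$ with $m\in\mathbb Z$.
We have
\[
\Big(\frac u{\rho^2}-\rho\Big)^2=\frac u\rho\big(\tr{u/\rho^3}-2\big)
\qquad\text{and}\qquad
\frac u\rho\Big(1-\frac1u\Big)\Big(1-\frac{\rho^2}u\Big)=\tr{u/\rho}-\tr\rho,
\]
so
\[
g(u,\rho)^2=\big(\tr{u/\rho^3}-2\big)\big(\tr{u/\rho}-\tr\rho\big).
\]
Thus the four numbers $g(\pm u,\rho^{\pm1})^2$ are integers of size $O_\rho(y^2)$.
When $|u|$ is large, $g(u,\rho^{\pm1})$ has the sign of $u$, so all four terms contribute positively to $G_\rho$.

(b) Write $\sqrt{(1-z)(1-pz)}=\sum_{m\geq0}s_m(p)z^m$.
Here $s_0=1$, and for $m\geq1$ the polynomial $s_m$ has rational coefficients, degree $m$ and leading coefficient $-b_m$.
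Put $s_{-1}=0$.
The even powers of $u$ cancel in $G_\rho$, leaving $G_\rho=2\sum_{j\geq0}g_ju^{1-2j}$ with
\begin{equation}\label{gj}
g_j=\rho^{-2}s_{2j}(\rho^2)-\rho s_{2j-1}(\rho^2)+\rho^2s_{2j}(\rho^{-2})-\rho^{-1}s_{2j-1}(\rho^{-2}).
\end{equation}
The non-trivial automorphism of $\mathbb Q(\sqrt5)$ exchanges $\rho$ and $1/\rho$, so $g_j$ is rational.

Since $u=y(1+\sqrt{1-4/y^2})/2$, each $u^{1-2i}$ is $y^{1-2i}$ times a power series in $y^{-2}$ with rational coefficients and constant term $1$.
Substituting gives the required expansion, with
\[
h_j=g_j+\sum_{0\leq i<j}c_{ij}g_i
\]
for rationals $c_{ij}$ independent of $\rho$.

(c) For $j\geq1$ the second term of \eqref{gj} dominates, and $g_j=b_{2j-1}\rho^{4j-1}+O_j(\rho^{4j-2})$.
Also $g_0=O(\rho^2)$.
Hence $h_j=b_{2j-1}\rho^{4j-1}+O_j(\rho^{4j-2})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:integer}]
The bound is trivial for $k\leq2$.
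For $k=3,4$ it follows from Theorem~\ref{thm:exact}, since adding $\sqrt1$ shows that $\delta(n,4)\leq\delta(n,3)$.
So let $K=k-4\geq1$.

Define a rational functional $L_\rho$ by $L_\rho(t^{j-1})=2h_j(\rho)/b_j$ for $j\geq1$.
By Lemmas~\ref{lem:moments} and~\ref{lem:seed}(c), for every polynomial $f$,
\[
\rho^{-3}L_\rho\big(f(t/\rho^4)\big)\to2\int f\,d\nu\qquad\text{as }\rho\to\infty.
\]
The quadratic forms $\int f^2\,d\nu$ and $\int tf^2\,d\nu$ are positive definite on the polynomials of degree at most $K$, and positive definiteness is an open condition on a finite-dimensional space.
So we can fix $\rho$, depending only on $k$, such that $L_\rho$ satisfies the hypotheses of Lemma~\ref{lem:positive}.
We obtain positive rationals $t_i,w_i$ with
\[
b_j\sum_{i=1}^Kw_it_i^{j-1}=2h_j(\rho)\qquad\text{for }1\leq j\leq K+1.
\]
By \eqref{atom} and Lemma~\ref{lem:seed}(b),
\[
S(y):=G_\rho(y)+\sum_{i=1}^K\frac{w_i}{t_i}\sqrt{y^2-t_i}=Wy+O(y^{-2K-3}),
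\]
where $W=2h_0(\rho)+\sum_iw_i/t_i$ is rational.

Choose a positive integer $N$ such that $NW$ and all of the $Nw_i/t_i$ and $Nw_i$ are integers, and let $u$ be a large even power of $\phi$.
Then $NS(y)$ is a sum of $k$ square roots of positive integers of size $O(y^2)$, and it lies within $O(y^{-2K-3})$ of the integer $NWy$.

Suppose that $NS(y)$ were an integer.
Then every Galois automorphism would fix it.
An automorphism sends each positive summand to plus or minus itself, so it would have to fix every summand, and every radicand would be a square.
But the radicand $(Nw_1y/t_1)^2-N^2w_1^2/t_1$ differs from a large square by a fixed non-zero amount, so is not a square for large $y$.

For every large $n$ we can choose $u$ so that $y=\Theta(\sqrt n)$ and all radicands are at most $n$.
Hence $\delta(n,k)=O(n^{-K-3/2})=O(n^{-k+5/2})$.
\end{proof}

\section{Proof of Theorem~\ref{thm:difference}}\label{sec:difference}

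We lengthen \eqref{two-two} one term at a time.
At each step a new node is brought in from infinity, and two of the old nodes are moved slightly to compensate.
The following lemma allows all three to be rational.

\begin{lemma}\label{lem:elliptic}
There is an open neighbourhood $U\subset\mathbb R^2$ of $(1/135,2/135)$ such that, for every rational $(A,B)\in U$, the equations
\begin{equation}\label{triple}
x_1x_2x_3=A,\qquad(1-x_1)(1-x_2)(1-x_3)=B
\end{equation}
have a sequence of rational solutions tending to $(0,1,+\infty)$, and another tending to $(0,1,-\infty)$.
\end{lemma}

\begin{proof}
For $x_3=x\neq0,1$, the equations \eqref{triple} say that $x_1,x_2$ are the roots of
\[
z^2-\Big(1+\frac Ax-\frac B{1-x}\Big)z+\frac Ax.
\]
These roots tend to $0$ and $1$ as $x\to\pm\infty$.
The discriminant is $R(x)/(x^2(1-x)^2)$, where
\begin{align*}
R(x)&=\big((1-x)(x+A)-Bx\big)^2-4Ax(1-x)^2\\
&=(x^2+px+q)^2+4(\alpha x+\beta)
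\end{align*}
and
\[
p=B-A-1,\quad q=A(2B+1),\quad\alpha=AB(A-B),\quad\beta=-A^2B(B+1).
\]
So we need large rational $x$ of each sign for which $R(x)$ is a square.

The equation $R(x)=(x^2+px+q-2\xi)^2$ is equivalent to
\[
\xi x^2+(p\xi+\alpha)x+q\xi+\beta-\xi^2=0.
\]
It is therefore solved by $x=(\eta-p\xi-\alpha)/(2\xi)$ whenever $\xi\neq0$ and $(\xi,\eta)$ lies on the cubic curve
\[
\mathcal E_{A,B}:\quad\eta^2=(p\xi+\alpha)^2+4\xi(\xi^2-q\xi-\beta).
\]
This curve contains the point $P=(0,-\alpha)$.

When $(A,B)=(1/135,2/135)$, the substitution $X=135^2\xi$, $Y=135^3\eta/2$ gives
\[
Y^2=X^3+4350X^2+408X+1,\qquad P=(0,1).
\]
The cubic is positive at $-1$ and $0$ and negative at $-1/20$, so its roots are distinct and the curve is elliptic.
The tangent at $P$ has slope $204$, so $X(2P)=204^2-4350=37266$.
The line through $P$ and $2P$ has slope $-204-2/37266$, so $X(3P)$ is not an integer.
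Non-zero rational torsion points have integer coordinates by the Nagell--Lutz theorem, so $P$ has infinite order.

The group law varies continuously in a family of smooth Weierstrass cubics.
Hence there is a neighbourhood $U$ of $(1/135,2/135)$ throughout which $\mathcal E_{A,B}$ is smooth and $mP\neq0$ for $1\leq m\leq12$.
By Mazur's theorem~\cite{mazur}, a rational torsion point on an elliptic curve over $\mathbb Q$ has order at most $12$.
So $P$ has infinite order for every rational $(A,B)\in U$.

An infinite subgroup of the compact group $\mathcal E_{A,B}(\mathbb R)$ accumulates at the identity, which is the point at infinity.
Thus there are rational points with $\xi\to+\infty$ and $\eta\sim\pm2\xi^{3/2}$, for either choice of sign.
For these points $x\sim\pm\sqrt\xi$.
\end{proof}

For the rest of this section let
\[
H(y)=3\sqrt{(y+1)^2-2}+3\sqrt{(y-1)^2-2}.
\]
Then $H(y)/y$ is an even power series in $1/y$ with rational coefficients, so \eqref{functional} defines a rational functional $L$.
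Given distinct rational nodes $t_1,\ldots,t_K$ with $K\geq2$ and non-zero weights, put
\begin{equation}\label{parameters}
E=L(t^2\omega),\quad\Delta=t_2-t_1,\quad A=\frac{E}{\Delta^3w_1\omega'(t_1)},\quad B=\frac{-E}{\Delta^3w_2\omega'(t_2)}.
\end{equation}
We call such a list of nodes \emph{good} if $L(\omega)=L(t\omega)=0$, $E\neq0$ and $(A,B)\in U$.

By \eqref{two-two}, the nodes $t_1=0$, $t_2=6$ have weights $w_1=4$, $w_2=2$ and give a formula which is exact up to degree $3$, with $-b_4E=3/2$.
As $b_4=5/128$, we find that $E=-192/5$ and $(A,B)=(1/135,2/135)$.
So this list is good.

\begin{lemma}\label{lem:extend}
For every good list of $K$ nodes and either choice of sign, there is a sequence of good lists of $K+1$ nodes whose last node $T$ tends to $\pm\infty$, and whose parameters, marked with a tilde, satisfy
\[
\tilde w_i\to w_i\quad(i\leq K),\qquad\tilde w_{K+1}\sim E/T^{K+2},\qquad\tilde E\sim-ET.
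\]
\end{lemma}

\begin{proof}
Take solutions of \eqref{triple} from Lemma~\ref{lem:elliptic}.
Keep $t_3,\ldots,t_K$, and let
\[
\tilde t_1=t_1+\Delta x_1,\qquad\tilde t_2=t_1+\Delta x_2,\qquad T=t_1+\Delta x_3.
\]
Then $\tilde t_1\to t_1$, $\tilde t_2\to t_2$ and $T\to\pm\infty$ with the sign of our choice, so the nodes are eventually distinct.
Write
\[
c=(t-\tilde t_1)(t-\tilde t_2)(t-T),\qquad\tilde\omega=c\prod_{i=3}^K(t-t_i).
\]
By \eqref{triple}, $c(t_1)=-\Delta^3A$ and $c(t_2)=\Delta^3B$.
So by \eqref{parameters}, $w_i\omega'(t_i)c(t_i)=-E$ for $i=1,2$.

The polynomial $(t-t_2)\tilde\omega$ is monic of degree $K+2$ and vanishes at $t_2,\ldots,t_K$.
Lemma~\ref{lem:exactness}, applied to the old nodes, gives
\[
L\big((t-t_2)\tilde\omega\big)=w_1\omega'(t_1)c(t_1)+E=0.
\]
In the same way $L((t-t_1)\tilde\omega)=0$.
Hence $L(\tilde\omega)=L(t\tilde\omega)=0$.

Now write $\tilde\omega=(t-T)\chi$, so that $\chi\to\omega$.
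The two equations just proved say that $L(t\chi)=TL(\chi)$ and $L(t^2\chi)=TL(t\chi)$.
Since $L(t^2\chi)\to E$, we get $L(\chi)\sim E/T^2$, and by \eqref{weights}
\[
\tilde w_{K+1}=L(\chi)/\chi(T)\sim E/T^{K+2}.
\]
In particular $\tilde w_{K+1}T^j\to0$ for $j<K$.
The other weights solve the Vandermonde system $\sum_{i\leq K}\tilde w_i\tilde t_i^{\,j}=L(t^j)-\tilde w_{K+1}T^j$ for $0\leq j<K$, so they tend to the $w_i$.
Next,
\[
\tilde E=L(t^3\chi)-TL(t^2\chi)\sim-ET.
\]
Finally, $\tilde\omega'(\tilde t_i)=(\tilde t_i-T)\chi'(\tilde t_i)\sim-T\omega'(t_i)$ for $i=1,2$.
The factors $-T$ cancel in \eqref{parameters}, so $(\tilde A,\tilde B)\to(A,B)$.
As $U$ is open, the new lists are eventually good.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:difference}]
We claim that for every $k\geq2$ there is a good list of $K=2k-2$ nodes with $k$ positive weights, $k-2$ negative weights and $E<0$.
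For $k=2$ take the list $0,6$.

Given such a list, apply Lemma~\ref{lem:extend} twice, each time going far enough along the sequence that the existing weights keep their signs.
The first new weight is negative, because $E<0$ and $K+2$ is even.
Let $E'$ be the resulting value of $E$, and choose the sign of the second new node $T$ so that $E'T>0$.
Since $K+3$ is odd, the second new weight is positive, and the final value of $E$ has the sign of $-E'T$, so is negative.
This proves the claim.

By \eqref{atom}, \eqref{functional} and Lemma~\ref{lem:exactness},
\[
H(y)-\sum_{i=1}^Kw_i\sqrt{y^2-t_i}\sim-b_{K+2}E\,y^{-2K-3}=-b_{2k}E\,y^{-4k+1}.
\]
Counting the two terms of $H$, the left-hand side has $k$ positive and $k$ negative terms.
After multiplication by a fixed positive integer, each is plus or minus the square root of a positive integer of size $O(y^2)$ whenever $y$ is a large integer.
Taking $y=\Theta(\sqrt n)$ completes the proof.
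\end{proof}

\section{Other families}\label{sec:other}

The random prediction can also be beaten when there is no integer term.
For signed sums of five square roots it is $n^{-9/2}$.

\begin{proposition}
For every $n$ there are integers $1\leq a_1,\ldots,a_5\leq n$ with
\[
0<\big|\sqrt{a_1}+\sqrt{a_2}-\sqrt{a_3}-\sqrt{a_4}-\sqrt{a_5}\big|=O(n^{-11/2}).
\]
\end{proposition}

\begin{proof}
Define integers $x,z$ by $z+x\sqrt{24}=(10+5\sqrt{24})(5+\sqrt{24})^j$ for $j\geq0$, so that $z^2=24x^2-500$.
Let
\[
H=\sqrt{7x+z}-\sqrt{7x-z},\qquad T=25\sqrt{x+2}+25\sqrt{x-2}-48\sqrt x.
\]
Then
\begin{align*}
H^2&=14x-10\sqrt{x^2+20}=4x-\frac{100}x+\frac{500}{x^3}-\frac{5000}{x^5}+O(x^{-7}),\\
T^2&=x\Big(2-\frac{25}{x^2}-\frac{125}{4x^4}-\frac{525}{8x^6}+O(x^{-8})\Big)^2\\
&=4x-\frac{100}x+\frac{500}{x^3}+\frac{1300}{x^5}+O(x^{-7}).
\end{align*}
Since $H+T\sim4\sqrt x$, we have $H-T\sim-1575x^{-11/2}$.
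Choose $j$ so that $x=\Theta(n)$ and all radicands are at most $n$.
\end{proof}

For sums of $k$ $d$th roots close to an integer, Korsky~\cite{korsky} proved the bound $O(n^{-k/d+\varepsilon})$, improving on Iyer~\cite{iyer-powers}, and conjectured $O(n^{-k+1/d})$.
His theorem holds for every target modulo $1$.
For the integer target, a cruder version of our construction gives an exponent which does not deteriorate with $d$.

\begin{proposition}
Fix $d\geq2$ and $k\geq1$.
For every $n$ there are integers $1\leq a_1,\ldots,a_k\leq n$ with
\[
0<\big\|a_1^{1/d}+\cdots+a_k^{1/d}\big\|=O_{d,k}\big(n^{-\lceil2k/3\rceil+1/d}\big).
\]
\end{proposition}

\begin{proof}
Let $\theta=1/d$.
A \emph{block} is a function
\[
(y^2+s)^\theta\qquad\text{or}\qquad(y^2+ry+s)^\theta+(y^2-ry+s)^\theta
\]
with $r,s$ rational.
A rational combination $F$ of blocks has an expansion $y^{2\theta}\sum_{j\geq0}c_j(F)y^{-2j}$ with rational coefficients.
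Rescaling a block by replacing $(r,s)$ with $(Rr,R^2s)$ multiplies $c_j$ by $R^{2j}$.

We first choose blocks $F_1,F_2,\ldots$ with $c_j(F_j)c_j(F_{j+1})<0$ for all $j\geq1$.
Let $F_1=(y^2+1)^\theta$.
For a two-term block with $s=1$, each $c_i$ is a polynomial in $r$.
Putting $r=2\cos\tau$ and factorising the radicands shows that the mean of $c_i$ over $\tau$ is $2\binom\theta i^2>0$.
So for odd $j\geq3$ we can take $F_j$ to be a two-term block with $c_{j-1}>0$ and $c_j\neq0$.
For even $j$ take $F_j=(y^2\pm1)^\theta$.
Then $c_j(F_j)<0$, and we choose the sign so that $c_{j-1}(F_{j-1})c_{j-1}(F_j)<0$.

Next we construct, for each $M$, a positive rational combination $S_M$ of rescalings of $F_1,\ldots,F_M$ such that $c_1,\ldots,c_{M-1}$ vanish and $c_M(S_M)$ has the sign of $c_M(F_M)$.
Each block is rescaled only once, when it is introduced.
Let $S_1=F_1$.
Given $S_1,\ldots,S_M$, rescale $F_{M+1}$ by a large integer $R$ and divide by $R^{2M}$, calling the result $F$.
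As $R\to\infty$ we have $c_j(F)\to0$ for $j<M$, while $c_M(F)$ is constant and $|c_{M+1}(F)|\to\infty$.
Solving a triangular system gives rationals $\lambda_j$ such that $c_1,\ldots,c_M$ vanish on $S_{M+1}=F+\sum_{j\leq M}\lambda_jS_j$.
Here $\lambda_j\to0$ for $j<M$ and $\lambda_M$ has a positive limit, so $S_{M+1}$ has the required properties when $R$ is large.

For $M=\lceil2k/3\rceil$, the sum $S_M$ has $M+\lfloor(M-1)/2\rfloor\leq k$ terms.
If $y=w^d$ with $w$ a large integer, then
\[
S_M-c_0(S_M)w^2\sim c_M(S_M)\,y^{-2(M-\theta)}.
\]
Clear denominators, make up the number of terms with copies of $1$, and take $y=\Theta(\sqrt n)$.
\end{proof}

\end{document}
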